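\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tv}{d_{\rm TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Total variation asymptotics in principal component analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hat\Sigma$ be the sample covariance of $n$ independent centered Gaussian vectors with covariance $\Sigma$ in a separable Hilbert space. Limit theorems for the eigenvectors of $\hat\Sigma$ in high dimension usually treat one statistic at a time, such as a linear form or the Hilbert--Schmidt error. We find the law of the whole eigenvector, in total variation. For a simple eigenvalue $\mu_r$ of $\Sigma$, put $a_j=\mu_j/(\mu_r-\mu_j)$ and $\kappa=n^{-1}\sum_{j\ne r}a_j^2$. If $\kappa<1$, the empirical eigenpair $(\hat\mu_r,\hat\theta_r)$ is within distance
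\[
C\,(1\vee\max_j|a_j|)\,n^{-1/2}(1-\kappa)^{-3/2}
\]
of an explicit function of independent Gaussian variables. The constant is absolute, and nothing is assumed about the dimension, the effective rank or the index $r$. In particular, $\hat\mu_r^{1/2}\hat\theta_r$ is asymptotically Gaussian in total variation when the spectral gap is of order $\|\Sigma\|_\infty$ and the effective rank is $o(n)$. When the dimension is proportional to $n$, we also find the law of the eigenvectors in the bulk of the spectrum and at a regular upper edge. Any $o(n)$ linear forms of such an eigenvector are asymptotically jointly Gaussian. The proofs rest on an exact density formula and a Jensen inequality for interlacing polynomials.
\end{abstract}

\section{Introduction}

Let $X,X_1,\dots,X_n$ be independent centered Gaussian vectors with covariance operator $\Sigma$ in a separable Hilbert space $\HH$, and put $\hat\Sigma:=n^{-1}\sum_{i=1}^nX_i\otimes X_i$. Write $\mu_1\ge\mu_2\ge\dots$ for the eigenvalues of $\Sigma$, repeated with multiplicities, and $\theta_1,\theta_2,\dots$ for orthonormal eigenvectors. Define $\hat\mu_k,\hat\theta_k$ from $\hat\Sigma$ in the same way. The \emph{loading vector}
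\[
\hat\ell_k:=\hat\mu_k^{1/2}\hat\theta_k
\]
carries everything that principal component analysis (PCA) reports about the $k$-th component. This paper is about its distribution.

When $\Sigma$ is fixed, an empirical eigenpair associated with a simple eigenvalue is asymptotically normal (Anderson \cite{And}; Dauxois, Pousse and Romain \cite{DPR} in infinite dimension). This one statement is the basis of classical inference in PCA.

In high dimension, much of the theory concerns spiked models, where $\Sigma$ is a low rank perturbation of the identity. A spike is reflected in the empirical eigenvector when it exceeds the Baik--Ben Arous--P\'ech\'e (BBP) threshold \cite{BBP,Paul}. Rotation invariance of the noise reduces the law of the eigenvector to a low-dimensional one. For general $\Sigma$ there is no such symmetry.

Koltchinskii and Lounici \cite{KL1,KL2,KL3} developed a dimension-free theory for general $\Sigma$, in which complexity is measured by the effective rank ${\bf r}(\Sigma):=\tr(\Sigma)/\|\Sigma\|_\infty$. They obtained limit laws for bilinear forms of empirical spectral projectors, for their Hilbert--Schmidt errors and for estimators of their bias. Each of these statistics requires its own analysis of the remainder of the perturbation series. This leaves open whether Anderson's theorem has a counterpart that describes the entire eigenvector, and hence all its statistics at once.

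We show that it does, and that the approximation holds in total variation. Theorem \ref{th1} treats an isolated eigenvalue of an arbitrary $\Sigma$, with an error bound that is free of the dimension. It cannot be deduced from a normal approximation of the matrix $\hat\Sigma$, which holds in total variation in $\R^d$ only when $d^3=o(n)$ \cite{BDER,JL}. Theorems \ref{th2} and \ref{th3} treat eigenvectors that are not associated with an isolated eigenvalue. These are the eigenvectors in the bulk, and the first principal component below the BBP threshold.

We do not use perturbation series. The density of $\hat\ell_k$ is an explicit factor times the expected modulus of a random determinant, restricted to an event that fixes the index $k$. For an isolated eigenvalue, we bound this expectation from below by the modulus of the expected determinant, which can be computed. The resulting minorant of the density has mass close to one, and this gives the theorem. In the bulk and at the edge, we show instead that the expectation is nearly constant as a function of the eigenvector.

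We write $\|\cdot\|_\infty$ and $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms, and $h(x):=x-1-\log x$. The total variation distance is $\tv$, and a random variable is identified with its law when it appears as an argument. The constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, are absolute. The exception is that they may depend on $\delta$ when Assumption \ref{as} is in force. Throughout, $n\ge2$.

\section{Distribution of empirical eigenvectors: a review of recent results}

For a simple eigenvalue $\mu_r$, let $\bar g_r$ be its distance from the rest of the spectrum, and put
\[
P_r:=\theta_r\otimes\theta_r,\qquad \hat P_r:=\hat\theta_r\otimes\hat\theta_r,\qquad C_r:=\sum_{j\ne r}\frac{\theta_j\otimes\theta_j}{\mu_r-\mu_j}.
\]
Suppose that $\|\Sigma\|_\infty/\bar g_r$ is bounded and ${\bf r}(\Sigma)=o(n)$. Linear forms of $\hat\theta_r$ are then asymptotically normal after a bias correction \cite{KL1,KLN}. With $B_r:=2\sqrt2\,\mu_r\|C_r\Sigma C_r\|_2$, the error $\|\hat P_r-P_r\|_2^2$ is asymptotically normal with standard deviation $B_r/n$, provided that
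\begin{equation}\label{KLcond}
B_r\to\infty\quad\text{and}\quad\frac{{\bf r}(\Sigma)}{B_r\sqrt n}\to0;
\end{equation}
see \cite{KL2}. Under the same conditions, \cite{KL3} studentizes this error by means of three independent samples and obtains a Cauchy type limit.

Bootstrap approximations of the same statistic are given in \cite{NSU,JW}. Jirak and Wahl \cite{JW} allow non-Gaussian data and a growing index. For polynomially decaying eigenvalues, they approximate the law of $n\|\hat P_r-P_r\|_2^2$ in Kolmogorov distance with error $rn^{-1/2}(\log r\log n)^{3/2}$.

When the dimension is proportional to $n$, random matrix theory gives limit laws for finitely many components of eigenvectors, and for particular quadratic statistics, without Gaussian assumptions. See \cite{BKYY,BDWW} for spiked models and \cite{DLY,HHY,LLW} for more recent work. The average variance profile of bulk eigenvectors is due to Ledoit and P\'ech\'e \cite{LP}. For generalized Wigner matrices of size $n$, the eigenvector moment flow \cite{BY} gives Gaussian fluctuations for $n^{c}$ entries \cite{BL}. We know of no earlier total variation approximation of a whole eigenvector for general $\Sigma$ in high dimension.

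Our method has several sources. Sugiyama \cite{Sug} expressed the law of the first eigenpair by zonal polynomials. Lemma \ref{dens} is a Kac--Rice formula of the kind used for Wishart matrices in \cite{TJKZ} and for spiked tensors in \cite{BMMN}. Lemma \ref{jensen} combines the interlacing families of Marcus, Spielman and Srivastava \cite{MSS} with a convexity property of the determinant restricted to a given index, which appears in the work of \v Sver\'ak \cite{Sve}. Lemma \ref{lip} adapts the standard proof of a weak local law (see \cite{KY}) to a measure weighted by a determinant.

\section{Main results}

Let $\mu_r>0$ be a simple eigenvalue, and choose the sign of $\hat\theta_r$ so that $\ip{\hat\theta_r}{\theta_r}\ge0$. Define
\[
a_j:=\frac{\mu_j}{\mu_r-\mu_j}\ \ (j\ne r),\qquad \kappa:=\frac1n\sum_{j\ne r}a_j^2,\qquad A:=1\vee\max_{j\ne r}|a_j|.
\]
Suppose that $\kappa<1$, which forces $r\le n$, and put
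\[
\omega:=1-\kappa,\qquad \eps:=\frac{A}{\sqrt n\,\omega^{3/2}}.
\]
Let $\xi_1,\xi_2$ be standard normal variables, independent of each other and of $X$. Put $T:=\xi_1/\sqrt{n\omega}$ and
\begin{align}
M&:=\mu_r\Bigl(1+\frac1n\sum_{j\ne r}a_j+\sqrt{\frac\omega n}\,(\xi_1+\xi_2)\Bigr),\label{M}\\
Y&:=\frac{\mu_r}{\sqrt n}\sum_{j\ne r}\frac{\ip X{\theta_j}}{\mu_r-(1-T)\mu_j}\,\theta_j.\label{Y}
\end{align}

\begin{theorem}\label{th1}
For every covariance operator $\Sigma$ and every simple eigenvalue $\mu_r>0$ with $\kappa<1$,
\[
\tv\Bigl(\bigl(\hat\mu_r,(I-P_r)\hat\ell_r\bigr),\,(M,Y)\Bigr)\le C\eps,
\]
where $C$ is an absolute constant.
\end{theorem}

The pair $(\hat\mu_r,(I-P_r)\hat\ell_r)$ determines $\hat\theta_r$. So every measurable function of the eigenpair is approximated with the same error. This includes the error of $\hat\theta_r$ in any norm and the maximum of any family of linear forms. It also includes statistics of a fixed number of independent samples, such as those of \cite{KL3}. For example,
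\[
\tv\bigl(\|\hat P_r-P_r\|_2^2,\ 2\|Y\|^2/M\bigr)\le C\eps,
\]
whether or not \eqref{KLcond} holds. Here are three cases.

\begin{itemize}
\item If $\|\Sigma\|_\infty/\bar g_r$ is bounded and $\kappa$ stays away from $1$, then $\eps=O(n^{-1/2})$. The effective rank may be much larger than $n$. The rate cannot be improved, already for $\HH=\R$.
\item If $\Sigma=I+(\mu_1-1)P_1$ in dimension $d\asymp n$, then $\kappa=1$ is the BBP threshold. We have $\eps\to0$ exactly when $n^{1/3}(1-\kappa)\to\infty$, that is, above the critical window.
\item If $\mu_j=j^{-\alpha}$ with $\alpha>1$, then $A\asymp_\alpha r$ and $\kappa\asymp_\alpha r^2/n$. The error is $O_\alpha(r/\sqrt n)$, with no logarithmic factors.
\end{itemize}

Given $T$, the vector $Y$ is Gaussian. The next statement says when the mixing over $T$ can be dropped.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{th1},
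\begin{gather}
\tv\Bigl((I-P_r)\hat\ell_r,\ N\bigl(0,\tfrac{\mu_r^2}{n}C_r\Sigma C_r\bigr)\Bigr)\lesssim\sqrt\kappa+n^{-1/2},\label{c1}\\
\tv\Bigl(\hat\ell_r,\ N\bigl(\sqrt{\mu_r\omega}\,\theta_r,\ \tfrac{\mu_r}{2n}P_r+\tfrac{\mu_r^2}{n}C_r\Sigma C_r\bigr)\Bigr)\lesssim A\bigl(\sqrt\kappa+n^{-1/2}\bigr).\label{c2}
\end{gather}
Along a sequence of problems with $\eps\to0$ and $\kappa\to\kappa_\infty\in(0,1)$, the distance in \eqref{c1} stays bounded away from zero.
\end{corollary}

If $\|\Sigma\|_\infty/\bar g_r$ is bounded, the right side of \eqref{c2} is $O(\sqrt{{\bf r}(\Sigma)/n})$. Thus, throughout the framework of \cite{KL1,KL2,KL3}, the loading vector of a simple eigenvalue is a Gaussian vector up to a vanishing total variation error.

We turn to eigenvalues that are not isolated.

\begin{assumption}\label{as}
$\HH=\R^d$ and, for some $\delta\in(0,1)$, the numbers $d/n,\mu_1,\dots,\mu_d$ lie in $[\delta,\delta^{-1}]$.
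\end{assumption}

Put
\[
\psi(z):=z+\frac zn\sum_{j=1}^d\frac{\mu_j}{z-\mu_j},\qquad \mathcal B:=\{\lambda\in\R:\ \lambda=\psi(z)\text{ for some $z$ with }\im z\ge\delta\}.
\]
The set $\mathcal B$ is the bulk: the Marchenko--Pastur density of the Gram matrix at $\lambda=\psi(z)\in\mathcal B$ is $\im z/(\pi|z|^2)$. Let $z_+$ be the largest real zero of $\psi'$. Then $\lambda_+:=\psi(z_+)$ is the upper edge, and we call it \emph{regular} if $z_+\ge\mu_1+\delta$. For $\lambda>0$, let $\nu_\lambda$ be the probability measure on the unit sphere given by
\[
\nu_\lambda(du)\ \propto\ \ip{\Sigma u}u^{-n/2}\exp\Bigl\{-\frac{n\lambda}2\ip{\Sigma^{-1}u}u\Bigr\}\,du.
\]
In the next theorem, $\hat\theta_k$ is given an independent random sign.

\begin{theorem}\label{th2}
Under Assumption \ref{as}, for every $k\le n\wedge d$,
\begin{equation}\label{bulk}
\E\Bigl[\tv\bigl(\mathcal L(\hat\theta_k\mid\hat\mu_k),\nu_{\hat\mu_k}\bigr)\,I(\hat\mu_k\in\mathcal B)\Bigr]\lesssim\frac{\log n}{\sqrt n}.
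\end{equation}
If the upper edge is regular, then also
\begin{equation}\label{edge}
\E\Bigl[\tv\bigl(\mathcal L(\hat\theta_k\mid\hat\mu_k),\nu_{\lambda_+}\bigr)\,I\bigl(|\hat\mu_k-\lambda_+|\le n^{-3/5}\bigr)\Bigr]\lesssim n^{-1/54}.
\end{equation}
\end{theorem}

At a regular edge, $\hat\mu_1-\lambda_+=O_{\PP}(n^{-2/3})$ \cite{LS}. So \eqref{edge} gives $\tv(\hat\theta_1,\nu_{\lambda_+})\to0$, and shows that $\hat\theta_1$ is asymptotically independent of $\hat\mu_1$. This covers the first principal component when the spikes stay below the BBP threshold by a fixed margin.

It remains to describe $\nu_\lambda$. Let $\lambda=\psi(z)$, where either $\im z\ge\delta$ and $\lambda\in\mathcal B$, or $z=z_+$ and the edge is regular. We call such a pair $(\lambda,z)$ \emph{regular}. Put
\[
\Omega:=\frac{|z|^2}{n\lambda}\,\Sigma\,|z-\Sigma|^{-2},\qquad G\sim N(0,\Omega),
\]
and let $\gamma_\lambda$ be the law of $G/\|G\|$. The operator $\Omega$ has trace one, and it is the profile found in \cite{LP}.

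\begin{theorem}\label{th3}
Under Assumption \ref{as}, let $(\lambda,z)$ be regular. Then $\nu_\lambda(B)\le C\gamma_\lambda(B)^c$ for every Borel set $B$. Moreover, if $u\sim\nu_\lambda$ and $\Pi$ is an orthogonal projector of rank $m$, then
\[
\tv(\Pi u,\Pi G)\lesssim\sqrt{m/n}.
\]
\end{theorem}

Together, Theorems \ref{th2} and \ref{th3} show that any $o(n)$ linear forms of a bulk or edge eigenvector are jointly Gaussian given its eigenvalue, up to a vanishing total variation error. The range $m=o(n)$ is optimal even for $\Sigma=I$, by the theorem of Diaconis and Freedman \cite{DF}.

\begin{remark}
The results concern Gaussian data and one eigenvector at a time. They do not cover the critical window, the other spectral edges or isolated multiple eigenvalues. We have not tried to optimize the exponent in \eqref{edge}. The approximating laws depend on $\Sigma$, and we do not discuss their estimation.
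\end{remark}

\section{Proofs: preliminary lemmas}

In this section $\HH=\R^d$, $\Sigma$ is invertible and $N:=n-1$. For $\ell\ne0$, put
\[
\beta:=\ip{\Sigma\ell}\ell,\qquad \Sigma_\ell:=\Sigma-\beta^{-1}\,\Sigma\ell\otimes\Sigma\ell.
\]
This is the covariance of $X$ given $\ip X\ell$. It depends only on the direction of $\ell$, and its nonzero eigenvalues form a vector $\sigma(\ell)$ in the box $\mathcal I:=\prod_{j<d}[\mu_{j+1},\mu_j]$.

For $\sigma\in\R_+^{d-1}$ and independent standard normal vectors $\zeta_j$ in $\R^N$, let
\[
K:=\frac1n\sum_{j<d}\sigma_j\,\zeta_j\otimes\zeta_j,\qquad \chi_\sigma(\lambda):=\det(\lambda-K).
\]
For a monic real-rooted polynomial $p$, put $F_k(p;\lambda):=|p(\lambda)|$ if exactly $k-1$ roots of $p$ exceed $\lambda$, and $F_k(p;\lambda):=0$ otherwise. Finally, let
\[
\Phi_k(\sigma;\lambda):=\E F_k(\chi_\sigma;\lambda).
\]

\begin{lemma}\label{dens}
For $k\le n\wedge d$, the vector $\hat\ell_k$ with a random sign has the density
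\[
\frac{\pi^{n/2}}{\Gamma(n/2)}\Bigl(\frac n{2\pi\beta}\Bigr)^{N/2}\Phi_k\bigl(\sigma(\ell);\|\ell\|^2\bigr)
\]
with respect to $N(0,\Sigma/n)$.
\end{lemma}

\begin{proof}
Let $\mathbf X$ be the $n\times d$ matrix with rows $n^{-1/2}X_i$. Consider the representations
\[
\mathbf X=v\ell^\top+Z,\qquad v\in S^{n-1},\quad \ell\ne0,\quad v^\top Z=0,\quad Z\ell=0.
\]
In each of them, $\ell$ is a loading vector with eigenvalue $\lambda=\|\ell\|^2$. It is the $k$-th one when exactly $k-1$ eigenvalues of $ZZ^\top$ exceed $\lambda$. Almost every $\mathbf X$ has two representations of this kind, which differ by the sign of $(v,\ell)$.

By rotation invariance, we may compute the Jacobian at $v=e_1$, viewing $Z$ as an $N\times d$ matrix. The first row of $d\mathbf X$ is $d\ell-Z^\top dv$, and the other rows form the matrix $dZ+dv\,\ell^\top$. Since $dZ\,\ell=-Z\,d\ell$, the components of these rows along $\ell/\|\ell\|$ form the vector $(\lambda\,dv-Z\,d\ell)/\|\ell\|$. Their components orthogonal to $\ell$ are the free coordinates of $Z$. So the Jacobian is $\lambda^{-N/2}|\det(\lambda-ZZ^\top)|$.

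The density of $\mathbf X$ at this point has three factors. The first is the $N(0,\Sigma/n)$ density at $\ell$. The second is $(n\lambda/2\pi\beta)^{N/2}$, the density at zero of the $N$ components along $\ell/\|\ell\|$. The third is the conditional density of $Z$, under which its rows are independent $N(0,\Sigma_\ell/n)$ vectors. Then $ZZ^\top$ has the law of $K$ with $\sigma=\sigma(\ell)$. Integrating over $Z$ and $v$, and dividing by two, gives the result.
\end{proof}

Let $\partial$ denote differentiation in $\lambda$. Averaging over $\zeta_j$ acts on the characteristic polynomial as the operator $1-\sigma_j\partial/n$. Hence
\begin{equation}\label{echar}
\E\chi_\sigma(\lambda)=\prod_j\Bigl(1-\frac{\sigma_j}n\partial\Bigr)\lambda^N=\frac{n!}{n^n}\,\frac1{2\pi\mathrm i}\oint e^{n\lambda m}\prod_j(1-m\sigma_j)\,\frac{dm}{m^{N+1}},
\end{equation}
where the contour is any circle around zero.

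\begin{lemma}\label{jensen}
The polynomial $\E\chi_\sigma$ has real nonnegative roots, and for all $k$ and $\lambda$,
\[
\Phi_k(\sigma;\lambda)\ge F_k(\E\chi_\sigma;\lambda).
\]
\end{lemma}

\begin{proof}
For monic real-rooted polynomials of degree $N$, write $s\preceq p$ if their decreasingly ordered roots satisfy $\alpha_1(p)\ge\alpha_1(s)\ge\alpha_2(p)\ge\dots\ge\alpha_N(s)$. If $s\preceq p$ and $i$ roots of $s$ exceed $\lambda$, then $i$ or $i+1$ roots of $p$ do. The sign of $p(\lambda)$ tells these cases apart, so
\begin{equation}\label{pospart}
F_k(p;\lambda)=\bigl((-1)^{k-1}p(\lambda)\bigr)_+\,I\bigl(i\in\{k-2,k-1\}\bigr).
\end{equation}

For a diagonal matrix $D$ and $b\ge0$, we have $(1-b\partial)\det(\lambda-D)=\det(\lambda-D-b\,\mathbf 1\otimes\mathbf 1)$. So $1-b\partial$ preserves real-rootedness, and $p\preceq(1-b\partial)p$. This proves the first claim. By the Hermite--Kakeya--Obreschkoff theorem \cite[Section 6.3]{RS}, two real-rooted polynomials interlace if and only if all their nonzero real linear combinations are real-rooted. Thus $1-b\partial$ preserves interlacing. It adds $Nb$ to the sum of the roots, so it also preserves the order $\preceq$.

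Let $\chi^{(j)}$ be the characteristic polynomial of the sum of the first $j$ terms of $K$. Put
\[
D_j:=\prod_{i>j}(1-\sigma_i\partial/n),\qquad p_j:=D_j\chi^{(j)}=\E(\chi_\sigma\mid\zeta_1,\dots,\zeta_j).
\]
The polynomial $s:=D_j\chi^{(j-1)}$ does not depend on $\zeta_j$. We have $s\preceq p_j$ because $\chi^{(j-1)}\preceq\chi^{(j)}$, and $s\preceq p_{j-1}$ because $p_{j-1}=(1-\sigma_j\partial/n)s$. By \eqref{pospart} and Jensen's inequality, $F_k(p_j;\lambda)$ is a submartingale in $j$. Comparing its first and last terms gives the inequality.
\end{proof}

For the next lemma, let $\mu_r=1$ be simple with $\kappa<1$, and let $\Lambda$ be the restriction of $\Sigma$ to $\theta_r^\perp$. Write $\ell=\ell_0\theta_r+y$ with $y\perp\theta_r$, and
\begin{equation}\label{x}
\lambda=1+\frac1n\sum_{j\ne r}a_j+x.
\end{equation}
The lemma does not require $\lambda=\|\ell\|^2$.

\begin{lemma}\label{saddle}
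Suppose that $\ell_0^2\ge\omega/2$, $\ip{\Lambda y}y\le2$ and $|x|\le U\sqrt{\omega/n}$, where $U\ge1$ and $\eps U^3$ is less than a small absolute constant. Then
\[
F_r\bigl(\E\chi_{\sigma(\ell)};\lambda\bigr)=\frac{\ell_0^2\,|\det(I-\Lambda)|}{\beta\sqrt\omega}\exp\Bigl\{n\lambda-n-\frac{nx^2}{2\omega}+O(\eps U^3)\Bigr\}.
\]
\end{lemma}

\begin{proof}
The determinant formula for a rank one update gives
\[
\det(I-m\Sigma_\ell)=\beta^{-1}\det(I-m\Lambda)\Bigl(\ell_0^2+(1-m)\ip{\Lambda(I-m\Lambda)^{-1}y}y\Bigr).
\]
Put $t:=x/\omega$, so that $A|t|\le\omega\eps U$. Use the circle $m=(1-t)e^{\mathrm i\phi}$ in \eqref{echar}. Since $1-m\mu_j=(1-\mu_j)(1+(1-m)a_j)$, we get
\begin{equation}\label{int}
\E\chi_{\sigma(\ell)}(\lambda)=\frac{n!}{n^n}\,\frac{\ell_0^2}\beta\,e^{n\lambda}\det(I-\Lambda)\,\frac1{2\pi}\int_{-\pi}^\pi e^{S(m)}H(m)\,d\phi,
\end{equation}
where
\begin{align*}
S(m)&:=n\lambda(m-1)-n\log m+\sum_{j\ne r}\log\bigl(1+(1-m)a_j\bigr),\\
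H(m)&:=m\Bigl(1+\ell_0^{-2}(1-m)\ip{\Lambda(I-m\Lambda)^{-1}y}y\Bigr).
\end{align*}
Put $v:=\sqrt{n\omega}\,\phi$. On the circle, $|1-m\mu_j|\ge|1-\mu_j|/2\ge1/(4A)$. Therefore
\[
|H(m)-1|\lesssim A\omega^{-1}|1-m|\lesssim\eps(U+|v|).
\]

Since $\sum|a_j|^3\le nA$, Taylor's formula gives, for $|1-m|\le1/(2A)$,
\[
S(m)=-nx(1-m)+\tfrac12n\omega(1-m)^2+O\bigl(nA|1-m|^3\bigr).
\]
It follows that $S(1-t)=-nx^2/(2\omega)+O(\eps U^3)$ and $S'(1-t)=O(nAt^2)$. It also follows that
\begin{equation}\label{loc}
S(m)-S(1-t)=-v^2/2+O\bigl(\eps(U+|v|)^3\bigr)\qquad\text{for }|\phi|\le1/(8A).
\end{equation}

Along the circle, $\re S$ is a concave function of $\cos\phi$, because each $|1-m\mu_j|^2$ is affine in $\cos\phi$. Its slope at $\cos\phi=1$ equals
\[
(1-t)S'(1-t)+n-\sum_{j\ne r}\Bigl(\frac{(1-t)a_j}{1+ta_j}\Bigr)^2=n\omega+O(nA|t|)\ge\frac{n\omega}2.
\]
So $\re S(m)\le S(1-t)-v^2/\pi^2$ on the whole circle. Together with \eqref{loc}, this gives
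\[
\bigl|e^{S(m)-S(1-t)}-e^{-v^2/2}\bigr|\lesssim\eps(U+|v|)^3e^{-v^2/\pi^2}.
\]
The bound also holds for $|\phi|>1/(8A)$, where $\eps|v|^3\gtrsim1$. Hence the integral in \eqref{int}, divided by $2\pi$, is $(2\pi n\omega)^{-1/2}e^{-nx^2/(2\omega)}(1+O(\eps U^3))$. Stirling's formula now gives the stated value for $|\E\chi_{\sigma(\ell)}(\lambda)|$.

It remains to count the roots above $\lambda$. We have shown that $\lambda$ is never a root under the hypotheses of the lemma. So the count is unchanged by continuous deformations that preserve these hypotheses. First move $y$ and $x$ to $0$, and $|\ell_0|$ to $1$. Then $\sigma(\ell)$ is the spectrum of $\Lambda$. Next, for $s\in(0,1]$, replace each $\mu_j<1$ by $s\mu_j$ and each $\mu_j>1$ by $\mu_j/s$, keeping $x=0$ in \eqref{x}. As $s$ decreases, every $|a_j|$ decreases, and so does $\eps$.

As $s\to0$, we have $\lambda\to1-(r-1)/n>0$. By \eqref{echar}, $s^{r-1}\E\chi$ converges to a nonzero multiple of $\partial^{r-1}\lambda^N$. So $N-r+1$ roots tend to $0$. The other $r-1$ roots are nonnegative and hence tend to $+\infty$. The count is therefore $r-1$.
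\end{proof}

The last two lemmas are under Assumption \ref{as}. Put
\[
\kappa(w,z):=\frac1n\sum_{j=1}^d\frac{\mu_j^2}{(w-\mu_j)(z-\mu_j)}.
\]
Direct calculation gives
\begin{align}
\psi(w)&=w\bigl(1-\kappa(w,z)\bigr)+\frac{wz}n\sum_j\frac{\mu_j}{(w-\mu_j)(z-\mu_j)},\label{id1}\\
\psi(w)-\psi(z)&=(w-z)\bigl(1-\kappa(w,z)\bigr).\label{id2}
\end{align}
For a regular pair $(\lambda,z)$, these identities yield
\begin{equation}\label{reg}
\kappa(z,\bar z)=1,\qquad\lambda=\frac{|z|^2}n\sum_j\frac{\mu_j}{|z-\mu_j|^2}.
\end{equation}
In particular, $|z|$, $|z-\mu_j|$, $\lambda$ and the eigenvalues of $n\Omega$ are all $\asymp1$.

\begin{lemma}\label{contig}
Let $(\lambda,z)$ be regular, and put $b_1(u):=\lambda|z|^{-2}\ip{\Sigma u}u$ and $b_2(u):=d^{-1}\ip{\Omega^{-1}u}u$. Then
\begin{equation}\label{rho}
\rho:=\frac{d\nu_\lambda}{d\gamma_\lambda}\ \propto\ \exp\Bigl\{\frac n2h(b_1)-\frac d2h(b_2)\Bigr\},\qquad\text{and}\qquad\int\rho^{1+c}\,d\gamma_\lambda\le C.
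\end{equation}
\end{lemma}

\begin{proof}
Let $t>0$ and $s\in\R$ be such that $\Theta:=\Sigma^{-1}+sI+t\Sigma$ is positive definite. Let $\gamma_\Theta$ be the law of the direction of an $N(0,\Theta^{-1})$ vector. Its density with respect to the uniform measure is $(\det\Theta)^{1/2}\ip{\Theta u}u^{-d/2}$. Substituting this, we find
\begin{equation}\label{rep}
\nu_\lambda(du)=C_*\,e^{nJ(s,t)/2}\exp\Bigl\{\frac n2h\bigl(t\lambda\ip{\Sigma u}u\bigr)-\frac d2h\Bigl(\frac{n\lambda}d\ip{\Theta u}u\Bigr)\Bigr\}\gamma_\Theta(du),
\end{equation}
where $C_*$ does not depend on $(s,t)$, and
\[
J(s,t):=\log t+s\lambda-\frac1n\sum_j\log(1+s\mu_j+t\mu_j^2).
\]
At $t_0:=|z|^{-2}$ and $s_0:=-2\re(1/z)$, we have $n\lambda\Theta=\Omega^{-1}$. This proves the formula for $\rho$. By \eqref{reg}, both $b_1$ and $b_2$ are $1+O_{\PP}(n^{-1/2})$ under $\gamma_\lambda$. Since $\nu_\lambda$ has mass one, it follows that
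\begin{equation}\label{norm}
C_*e^{nJ(s_0,t_0)/2}\lesssim1,\qquad\rho\lesssim e^{nh(b_1)/2}.
\end{equation}

The function $J$ is strictly convex in $s$ and tends to $+\infty$ at both ends of its range. So $J(t):=\min_sJ(s,t)$ is smooth on $(0,\infty)$. By \eqref{reg}, $(s_0,t_0)$ is a critical point of $J(s,t)$. We claim that $t_0$ is the only critical point of $J(t)$.

At any critical point, factor $1+sx+tx^2=t(z_1-x)(z_2-x)$. The two equations for a critical point, together with \eqref{id1}, give $\kappa(z_1,z_2)=1$ and $\psi(z_1)=\psi(z_2)=\lambda$. If $z_1=z_2$, this is a double root by \eqref{id2}. If $z_1$ and $z_2$ are real, they lie in the same component of $\R\setminus\{\mu_j\}$, because $\Theta$ is positive definite. Now suppose $\Sigma$ has $D$ distinct eigenvalues. The equation $\psi=\lambda$ has $D+1$ roots, and each of the $D-1$ bounded components contains at least one. The pair $z,\bar z$, which is a double root at the edge, accounts for the remaining two. Hence $\{z_1,z_2\}=\{z,\bar z\}$, as claimed.

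Put $x_*:=\re z$ in the bulk and $x_*:=z-\delta$ at the edge. In both cases $(\mu_j-x_*)^2\le(1-c)|z-\mu_j|^2$ for all $j$. At $\tau=0$, the second derivative of $J(s_0-x_*\tau,t_0+\tau)$ is
\[
t_0^{-2}\Bigl(-1+\frac1n\sum_j\frac{\mu_j^2(\mu_j-x_*)^2}{|z-\mu_j|^4}\Bigr)\le-ct_0^{-2},
\]
and the third derivative is bounded nearby. So $J(t)\le J(t_0)-c(t-t_0)^2$ for $|t-t_0|\le c$. As there is no other critical point, $J$ is monotone on each side of $t_0$. The same bound, with a smaller $c$, therefore holds on the bounded range of $t=1/(\lambda\ip{\Sigma u}u)$.

Cover the sphere by the sets $E_i:=\{u:|t_i\lambda\ip{\Sigma u}u-1|\le n^{-1/2}\}$, where $t_i$ runs over a grid of mesh $cn^{-1/2}$ in this range. Use \eqref{rep} with $t=t_i$ and the minimizing $s$. With \eqref{norm}, this gives $\nu_\lambda(E_i)\lesssim e^{-cn(t_i-t_0)^2}$. On $E_i$, we have $nh(b_1)\lesssim1+n(t_i-t_0)^2$. Summing over $i$ shows that $\int\rho^{c'}d\nu_\lambda\lesssim1$ for a small enough $c'>0$.
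\end{proof}

\begin{lemma}\label{lip}
Let either $\lambda\in\mathcal B$ and $L:=\log n$, or the edge be regular, $|\lambda-\lambda_+|\le n^{-3/5}$ and $L:=n^{13/27}$. Then, for large $n$, for all $\sigma\in\mathcal I$ and all $i,k$,
\[
\Bigl|\frac{\partial\Phi_k}{\partial\sigma_i}\Bigr|\lesssim L\,(\Phi_{k-1}+\Phi_k+\Phi_{k+1})+\frac1n\sum_j\Phi_j.
\]
\end{lemma}

\begin{proof}
Let $K_i$ be $K$ with its $i$-th term removed. Put
\[
R_i(\eta):=(\lambda+\mathrm i\eta-K_i)^{-1},\qquad W_i(\eta):=n^{-1}\zeta_i^\top R_i(\eta)\zeta_i.
\]
Then $\chi_\sigma(\lambda)=\det(\lambda-K_i)(1-\sigma_iW_i(0))$. Let $\mathcal E$ be the event that $k-2$ or $k-1$ eigenvalues of $K_i$ exceed $\lambda$. By \eqref{pospart},
\[
|\partial\Phi_k/\partial\sigma_i|\le\E\bigl[|\det(\lambda-K_i)|\,|W_i(0)|\,I_{\mathcal E}\bigr].
\]
Also, $\E[|\chi_\sigma(\lambda)|I_{\mathcal E}]\le\Phi_{k-1}+\Phi_k+\Phi_{k+1}$.

Write $\E_i$ for the expectation over $\zeta_i$. The $L_1$ and $L_2$ norms of a Gaussian polynomial of degree two are equivalent, so $\E_i|1-\sigma_iW_i(0)|\gtrsim\|R_i(0)\|_2/n$. We also have $\E_i|W_i(0)|\le\|R_i(0)\|_2/\sqrt n$ and $|W_i(0)|\lesssim1+|1-\sigma_iW_i(0)|$. Hence
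\[
\E_i|W_i(0)|\lesssim\min\Bigl(\sqrt n,\ 1+\frac n{\|R_i(0)\|_2}\Bigr)\,\E_i|1-\sigma_iW_i(0)|.
\]
Let $\tilde\PP$ be the probability measure with density $|\chi_\sigma(\lambda)|/\sum_j\Phi_j$. It is now enough to prove that
\begin{equation}\label{goal}
\tilde\PP\bigl\{\|R_i(0)\|_2<cn/L\bigr\}\le n^{-2}.
\end{equation}

Under $\tilde\PP$, given the other vectors, $\zeta_i$ has a density proportional to $|1-\sigma_iW_i(0)|$ with respect to the standard Gaussian measure. The $L_2$ norm of this density is bounded by an absolute constant. Fix at most $n$ heights $\eta\in[1/n,1]$. By the Hanson--Wright and Cauchy--Schwarz inequalities, with $\tilde\PP$-probability at least $1-n^{-2}$,
\[
|W_i(\eta)-n^{-1}\tr R_i(\eta)|\lesssim n^{-1}\|R_i(\eta)\|_2\log n
\]
for all $i$ and all these heights. We work on this event.

Put $g:=n^{-1}\tr(\lambda+\mathrm i\eta-K)^{-1}$ and $w:=1/g$, so that $\im w\ge\eta$ and $|g|\le1/\im w$. We have $|ng-\tr R_i(\eta)|\le1/\eta$ and $\|R_i(\eta)\|_2^2=|\im\tr R_i(\eta)|/\eta$. Therefore
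\begin{gather}
\Delta:=\max_i|W_i(\eta)-g|\lesssim\Bigl(\sqrt{\frac{|\im g|}{n\eta}}+\frac1{n\eta}\Bigr)\log n,\label{Delta}\\
\|R_i(0)\|_2^2\ge\|R_i(\eta)\|_2^2\ge\frac{n|\im g|}\eta-\frac1{\eta^2}.\label{HS}
\end{gather}
The Sherman--Morrison formula gives
\[
(\lambda+\mathrm i\eta)g-\frac Nn=\frac1n\sum_i\frac{\sigma_iW_i(\eta)}{1-\sigma_iW_i(\eta)}.
\]
If $\Delta\le c$, this identity rules out small values of $|g|$, so $|w|\lesssim1$. If also $\Delta\le c\im w$, we may replace $W_i$ by $g$. We may then replace the $\sigma_i$ by the $\mu_j$, which they interlace. The result is
\begin{equation}\label{sc}
|\psi(w)-\lambda-\mathrm i\eta|\lesssim\frac{\Delta+n^{-1}}{(\im w)^2}.
\end{equation}
Let $z$ be the point with $\psi(z)=\lambda$ and $\im z\ge\delta$ in the bulk, and let $z=z_+$ at the edge. For $|w|\lesssim1$, \eqref{id2} and \eqref{reg} give
\begin{align}
2\re\bigl(1-\kappa(w,z)\bigr)&=1-\kappa(w,\bar w)+\frac1n\sum_j\Bigl|\frac{\mu_j}{w-\mu_j}-\frac{\mu_j}{\bar z-\mu_j}\Bigr|^2\nonumber\\
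&\ge\frac{\im\psi(w)}{\im w}+c|w-\bar z|^2.\label{stab}
\end{align}

\emph{The bulk.} Fix a small constant $\eta_0\le\delta/4$. Take the heights $\eta_02^{-l}$, $l\ge0$, that exceed $C_1n^{-1}\log^2n$. Suppose that $\im w\ge\eta_0$ at one of them, as is true at the first. If $C_1$ is large in terms of $\eta_0$, then \eqref{Delta} and \eqref{sc} give $|\psi(w)-\lambda-\mathrm i\eta|\le\eta_0^2$. Since $|w-\bar z|\ge\delta$, \eqref{stab} shows that $|1-\kappa(w,z)|\gtrsim1$. By \eqref{id2}, $|w-z|\lesssim\eta_0$, with a constant independent of $\eta_0$. Hence $\im w\ge\delta/2$.

As a function of $\lambda+\mathrm i\eta$, $\im w$ is positive and harmonic. By Harnack's inequality, $\im w\ge\delta/4\ge\eta_0$ at the next height. By induction, $|\im g|\gtrsim1$ at the last height, where $\eta\asymp n^{-1}\log^2n$. Now \eqref{HS} gives \eqref{goal}.

\emph{The edge.} Take $\eta=n^{-1/9}$. By \eqref{Delta}, $\Delta\lesssim n^{-1/2}\eta^{-1}\log n$, so the right side of \eqref{sc} is $o(\eta)$. Thus $\im\psi(w)\ge\eta/2$ and $|\psi(w)-\psi(z)|\le2\eta$. By \eqref{stab} and \eqref{id2}, $|w-z|^3\lesssim\eta$. Consequently
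\[
\frac{\im\psi(w)}{\im w}=1-\kappa(w,\bar w)\lesssim|w-z|\lesssim\eta^{1/3},
\]
and so $|\im g|\gtrsim\eta^{2/3}$. By \eqref{HS}, $\|R_i(0)\|_2^2\gtrsim n^{28/27}=(n/L)^2$, which gives \eqref{goal}.
\end{proof}

\section{Proofs: limit theorems}

{\bf Proof of Theorem \ref{th1}.} We may discard the kernel of $\Sigma$ and rescale so that $\mu_r=1$. We may also assume that $\HH$ is finite-dimensional. To see this, project the data on $\theta_1,\dots,\theta_d$ and let $d\to\infty$. Almost surely $\hat\mu_r$ is simple and $\ip{\hat\theta_r}{\theta_r}\ne0$, so both pairs in the theorem converge in law. The parameter $\eps$ converges too, and $\tv$ is lower semicontinuous.

Let $Q_0:=N(0,n^{-1}\Lambda(I-\Lambda)^{-2})$ on $\theta_r^\perp$. The coordinates $y_j:=\sqrt n\,(1-\mu_j)\mu_j^{-1/2}\ip y{\theta_j}$ are independent and standard normal under $Q_0$. Put
\[
s_1:=\frac1n\sum_{j\ne r}a_j(y_j^2-1),\qquad s_2:=\frac1n\sum_{j\ne r}a_j^2(y_j^2-1).
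\]
For a point $(\lambda,y)$, define $x$ by \eqref{x}. Put $\ell_0^2:=\lambda-\|y\|^2$ and $\beta:=\ell_0^2+\ip{\Lambda y}y$. Then
\begin{equation}\label{rel}
\ip{\Lambda y}y=\kappa+s_2,\qquad\beta=1+x-s_1,\qquad\ell_0^2=\omega+x-s_1-s_2.
\end{equation}
We compare densities on the space of triples $(\lambda,y,t)$, with respect to $d\lambda\,Q_0(dy)\,dt$. Let
\[
U:=1+\sqrt{n\omega}\,\bigl(|t|+|x|/\omega+|s_1|+|s_2|/A\bigr),\qquad\mathcal G:=\{\eps U^3\le c\}.
\]
On $\mathcal G$, we have $\ell_0^2=\omega(1+O(\eps U))$ and $|\beta-1|\le U/\sqrt{n\omega}$. So the hypotheses of Lemma \ref{saddle} hold there.

By Lemma \ref{dens} and the substitution $d\ell_0=d\lambda/(2\ell_0)$, the pair $(\hat\mu_r,(I-P_r)\hat\ell_r)$ has the density
\[
\frac{(n/2)^{n/2}}{\Gamma(n/2)}\,\frac{e^{-n\ell_0^2/2}}{\ell_0\,\beta^{N/2}}\,\Phi_r\bigl(\sigma(\ell);\lambda\bigr)
\]
with respect to $d\lambda\otimes N(0,\Lambda/n)$. The density of $Q_0$ with respect to $N(0,\Lambda/n)$ is $|\det(I-\Lambda)|\exp\{n\|y\|^2-\frac n2\ip{\Lambda y}y\}$. Apply Lemmas \ref{jensen} and \ref{saddle} and Stirling's formula. On $\mathcal G$, the density of the pair with respect to $d\lambda\,Q_0(dy)$ is then at least
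\begin{align*}
&\sqrt{\frac n{4\pi}}\,\frac{\ell_0}{\sqrt{\omega\beta}}\exp\Bigl\{\frac n2h(\beta)-\frac{nx^2}{2\omega}+O(\eps U^3)\Bigr\}\\
&\qquad=\sqrt{\frac n{4\pi}}\exp\Bigl\{\frac n4(x-s_1)^2-\frac{nx^2}{2\omega}+O(\eps U^3)\Bigr\}.
\end{align*}
Adjoin to the pair a variable $t$ with conditional law $N((x-s_1)/2,\,1/(2n))$. The density of the resulting triple on $\mathcal G$ is at least
\begin{equation}\label{common}
\frac n{2\pi}\exp\Bigl\{-nt^2+nt(x-s_1)-\frac{nx^2}{2\omega}+O(\eps U^3)\Bigr\}.
\end{equation}

Now consider $(M,Y,T)$. We have $T\sim N(0,1/(n\omega))$. Given $T=t$, the variables $x\sim N(\omega t,\omega/n)$ and $y_j\sim N(0,(1+ta_j)^{-2})$ are independent. On $\mathcal G$, the logarithm of the conditional density of $Y$ with respect to $Q_0$ is
\[
\sum_{j\ne r}\Bigl(\log(1+ta_j)-ta_jy_j^2-\tfrac12t^2a_j^2y_j^2\Bigr)=-nts_1-n\kappa t^2+O(\eps U^3).
\]
Multiply by the densities of $T$ and $x$, and use $\omega+\kappa=1$. We find that the density of $(M,Y,T)$ on $\mathcal G$ \emph{equals} an expression of the form \eqref{common}.

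The distance between the two triples is therefore at most $C\,\E[1\wedge\eps U^3]$, with the expectation taken under the law of $(M,Y,T)$. We have $\PP\{A|T|>1/2\}\lesssim\eps$. Given $T=t$ with $A|t|\le1/2$, the Gaussian quadratic forms $s_1$ and $s_2/A$ have means $O(|t|)$ and variances $O(1/n)$. Hence $\E[U^3I(A|T|\le1/2)]\lesssim1$, and the theorem follows.\qed

\medskip
{\bf Proof of Corollary \ref{cor}.} Let $\mu_r=1$. For the two bounds we may assume that $\kappa\le1/2$, and then $\eps\lesssim\sqrt\kappa+n^{-1/2}$. When $A|t|\le1/2$, the Kullback--Leibler divergence between $Q_0$ and the law of $Y$ given $T=t$ is $O(n\kappa t^2)$. By Pinsker's inequality, replacing $Y$ by an independent vector with law $Q_0$ changes the law of $(M,Y)$ by $O(\sqrt\kappa+\eps)$. This proves \eqref{c1}.

After this replacement, \eqref{rel} shows that $\ell_0^2$ given $y$ is $N(\omega-s_1-s_2,\,2\omega/n)$. Removing $s_1+s_2$ from the mean costs $O(\sqrt n\,\E|s_1+s_2|)=O(A\sqrt\kappa)$. The square root of the positive part of an $N(\omega,2\omega/n)$ variable is within $O(n^{-1/2})$ of $N(\sqrt\omega,1/(2n))$. This proves \eqref{c2}.

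For the last claim, $\sqrt n\,s_1$ converges in law to $N(0,2\kappa_\infty)$ under $Q_0$, because $A/\sqrt n\to0$. Under the law of $Y$, it is the sum of such a variable, the independent variable $-2\kappa\sqrt n\,T$, and $o_{\PP}(1)$. The limit variance is then $2\kappa_\infty(1+\kappa_\infty)/(1-\kappa_\infty)$, which is different.\qed

\medskip
{\bf Proof of Theorem \ref{th2}.} We may assume that $n$ is large. Fix $\lambda$ and $L$ as in Lemma \ref{lip}. Put $\lambda_0:=\lambda$ in the bulk and $\lambda_0:=\lambda_+$ at the edge, and let $\nu:=\nu_{\lambda_0}$. For a unit vector $u$ and $j\le n$, define
\[
f_j(u):=\ip{\Sigma u}u^{1/2}\exp\Bigl\{-\frac n2(\lambda-\lambda_0)\ip{\Sigma^{-1}u}u\Bigr\}\,\Phi_j\bigl(\sigma(u);\lambda\bigr).
\]
By Lemma \ref{dens} in polar coordinates, the law of $(\hat\mu_j,\hat\theta_j)$ is $Z(\lambda)f_j(u)\,\nu(du)\,d\lambda$, where $Z(\lambda)$ does not depend on $j$. So $\varphi_j(\lambda):=Z(\lambda)\int f_j\,d\nu$ is the density of $\hat\mu_j$ for $j\le n\wedge d$. For $j>d$, $f_j=0$.

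The map $u\mapsto\Sigma_u$ is $C$-Lipschitz in the nuclear norm. By Lidskii's inequality, $u\mapsto\sigma(u)$ is $C$-Lipschitz in $\ell_1$. Since $n|\lambda-\lambda_0|\le L$, Lemma \ref{lip} gives, almost everywhere on the sphere,
\[
\|\nabla f_j\|\lesssim L(f_{j-1}+f_j+f_{j+1})+n^{-1}\textstyle\sum_lf_l.
\]
Put $\alpha_j:=2^{-|j-k|}+n^{-1}$ and $\bar f:=\sum_{j\le n}\alpha_jf_j$. Then $\sum\alpha_j\le4$ and $\alpha_{j\pm1}\le2\alpha_j$. It follows that $\|\nabla\bar f\|+\|\nabla f_k\|\lesssim L\bar f$. So both $\log\bar f$ and $f_k/\bar f\in[0,1]$ are $CL$-Lipschitz.

The measure $\gamma_{\lambda_0}$ is a $C$-Lipschitz image of the uniform measure on the sphere. By L\'evy's concentration inequality and Lemma \ref{contig}, every $1$-Lipschitz function $f$ satisfies
\[
\nu\{|f-\operatorname{med}f|>t\}\le Ce^{-cnt^2},
\]
where the median is taken under $\gamma_{\lambda_0}$. Apply this to $\log\bar f$ and $f_k/\bar f$. Since $L\le\sqrt n$, integration of the tails gives
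\[
\int\Bigl|f_k-\int f_k\,d\nu\Bigr|\,d\nu\lesssim\frac L{\sqrt n}\,e^{\operatorname{med}\log\bar f}\lesssim\frac L{\sqrt n}\int\bar f\,d\nu.
\]
After multiplication by $Z(\lambda)$, this reads
\[
\varphi_k(\lambda)\,\tv\bigl(\mathcal L(\hat\theta_k\mid\hat\mu_k=\lambda),\nu\bigr)\lesssim\frac L{\sqrt n}\sum_j\alpha_j\varphi_j(\lambda).
\]
Integrating over $\lambda$ proves \eqref{bulk} and \eqref{edge}.\qed

\medskip
{\bf Proof of Theorem \ref{th3}.} The first claim follows from Lemma \ref{contig} and H\"older's inequality. For the second, we may assume that $1\le m\le cn$. Write $G=\Omega^{1/2}(V+V')$, where $V$ and $V'$ are independent standard normal vectors in the range of $\Omega^{1/2}\Pi$ and in its orthogonal complement. Then $\Pi G=\Pi\Omega^{1/2}V$. Let $\tilde G$ be obtained from $G$ by replacing $V$ with an independent copy.

Define probability measures $\PP_1$ and $\PP_2$ by the densities $\rho_1:=\rho(G/\|G\|)$ and $\rho_2:=\rho(\tilde G/\|\tilde G\|)$. Under $\PP_1$, the vector $G/\|G\|$ has law $\nu_\lambda$. Under $\PP_2$, the vector $V$ is standard normal and independent of $V'$. By Lemma \ref{contig}, expectations under either measure are bounded by a constant times an $L_p$ norm under $\PP$, for some $p=p(\delta)<\infty$.

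Consider the quadratic forms $q_0:=\|G\|^2$, $q_1:=b_1(G)$ and $q_2:=b_2(G)$, and their counterparts $\tilde q_i$ for $\tilde G$. As forms in $V+V'$, they have mean one and operator norm $O(1/n)$. So, in every fixed $L_p$,
\[
q_i-1=O(n^{-1/2}),\qquad q_i-\tilde q_i=O(\sqrt m/n).
\]
By \eqref{rho}, $\log\rho_1=\frac n2h(q_1/q_0)-\frac d2h(q_2/q_0)+\text{const}$. When all six forms lie in $[1/2,2]$, we therefore have
\[
|\log\rho_1-\log\rho_2|\lesssim n\max_i\bigl(|q_i-1|+|\tilde q_i-1|\bigr)\max_i|q_i-\tilde q_i|.
\]
Hence $\tv(\PP_1,\PP_2)\le\E[\rho_1(1\wedge|\log\rho_1-\log\rho_2|)]\lesssim\sqrt{m/n}$.

It remains to compare $V/\|G\|$ with $V$ under $\PP_2$. Condition on $V'$ and put $\tau(v):=\|\Omega^{1/2}(v+V')\|$, a $Cn^{-1/2}$-Lipschitz function. The set
\[
E:=\{v:\|v\|\le c\sqrt n,\ |\tau(v)-1|\le1/4\}
\]
contains $V$ with probability $1-O(\sqrt{m/n})$. If $E$ is nonempty, the map $\phi(v):=v/\tau(v)$ is increasing along rays in the ball $\|v\|\le c\sqrt n$. So it is injective on $E$. Its Jacobian is $\tau^{-m}(1-\ip v{\nabla\tau}/\tau)$. Writing $\gamma$ for the standard normal density, we get on $E$
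\[
\Bigl|\log\frac{\gamma(\phi(v))\,|\det D\phi(v)|}{\gamma(v)}\Bigr|\lesssim|\tau-1|\,\bigl|\|v\|^2-m\bigr|+m(\tau-1)^2+\frac{\|v\|}{\sqrt n}.
\]
At $v=V$, the right side has expectation $O(\sqrt{m/n})$. By the change of variables formula, $\tv(\phi(V),V)\lesssim\sqrt{m/n}$ under $\PP_2$. Since $\Pi G/\|G\|=\Pi\Omega^{1/2}\phi(V)$, the proof is complete.\qed

\begin{thebibliography}{99}
\small
\bibitem{And} T.~W. Anderson. Asymptotic theory for principal component analysis. \emph{Ann. Math. Statist.} 34, 1963.
\bibitem{BBP} J.~Baik, G.~Ben Arous and S.~P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33, 2005.
\bibitem{BDWW} Z.~Bao, X.~Ding, J.~Wang and K.~Wang. Statistical inference for principal components of spiked covariance matrices. \emph{Ann. Statist.} 50, 2022.
\bibitem{BMMN} G.~Ben Arous, S.~Mei, A.~Montanari and M.~Nica. The landscape of the spiked tensor model. \emph{Comm. Pure Appl. Math.} 72, 2019.
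\bibitem{BL} L.~Benigni and P.~Lopatto. Fluctuations in local quantum unique ergodicity for generalized Wigner matrices. \emph{Comm. Math. Phys.} 391, 2022.
\bibitem{BKYY} A.~Bloemendal, A.~Knowles, H.-T. Yau and J.~Yin. On the principal components of sample covariance matrices. \emph{Probab. Theory Related Fields} 164, 2016.
\bibitem{BY} P.~Bourgade and H.-T. Yau. The eigenvector moment flow and local quantum unique ergodicity. \emph{Comm. Math. Phys.} 350, 2017.
\bibitem{BDER} S.~Bubeck, J.~Ding, R.~Eldan and M.~R\'acz. Testing for high-dimensional geometry in random graphs. \emph{Random Structures Algorithms} 49, 2016.
\bibitem{DPR} J.~Dauxois, A.~Pousse and Y.~Romain. Asymptotic theory for the principal component analysis of a vector random function: some applications to statistical inference. \emph{J. Multivariate Anal.} 12, 1982.
\bibitem{DF} P.~Diaconis and D.~Freedman. A dozen de Finetti-style results in search of a theory. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23, 1987.
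\bibitem{DLY} X.~Ding, Y.~Li and F.~Yang. Eigenvector distributions and optimal shrinkage estimators for large covariance and precision matrices. arXiv:2404.14751.
\bibitem{HHY} Y.~Hu, X.~Han and Q.~Yang. Geometric fluctuations of the $\sin\Theta$ distance in high-dimensional principal subspace estimation. arXiv:2609.07751.
\bibitem{JL} T.~Jiang and D.~Li. Approximation of rectangular beta-Laguerre ensembles and large deviations. \emph{J. Theoret. Probab.} 28, 2015.
\bibitem{JW} M.~Jirak and M.~Wahl. Quantitative limit theorems and bootstrap approximations for empirical spectral projectors. arXiv:2208.12871.
\bibitem{KY} A.~Knowles and J.~Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169, 2017.
\bibitem{KLN} V.~Koltchinskii, M.~L\"offler and R.~Nickl. Efficient estimation of linear functionals of principal components. \emph{Ann. Statist.} 48, 2020.
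\bibitem{KL1} V.~Koltchinskii and K.~Lounici. Asymptotics and concentration bounds for bilinear forms of spectral projectors of sample covariance. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52, 2016.
\bibitem{KL2} V.~Koltchinskii and K.~Lounici. Normal approximation and concentration of spectral projectors of sample covariance. \emph{Ann. Statist.} 45, 2017.
\bibitem{KL3} V.~Koltchinskii and K.~Lounici. New asymptotic results in principal component analysis. arXiv:1601.01457.
\bibitem{LP} O.~Ledoit and S.~P\'ech\'e. Eigenvectors of some large sample covariance matrix ensembles. \emph{Probab. Theory Related Fields} 151, 2011.
\bibitem{LS} J.~O. Lee and K.~Schnelli. Tracy--Widom distribution for the largest eigenvalue of real sample covariance matrices with general population. \emph{Ann. Appl. Probab.} 26, 2016.
\bibitem{LLW} W.~Li, Z.~Li and Q.~Wang. On eigenvector statistics of large-dimensional sample covariance matrices with applications. arXiv:2610.12928.
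\bibitem{MSS} A.~Marcus, D.~Spielman and N.~Srivastava. Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.} 182, 2015.
\bibitem{NSU} A.~Naumov, V.~Spokoiny and V.~Ulyanov. Bootstrap confidence sets for spectral projectors of sample covariance. \emph{Probab. Theory Related Fields} 174, 2019.
\bibitem{Paul} D.~Paul. Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. \emph{Statist. Sinica} 17, 2007.
\bibitem{RS} Q.~I. Rahman and G.~Schmeisser. \emph{Analytic Theory of Polynomials}. Oxford University Press, 2002.
\bibitem{Sug} T.~Sugiyama. On the distribution of the largest latent root and the corresponding latent vector for principal component analysis. \emph{Ann. Math. Statist.} 37, 1966.
\bibitem{Sve} V.~\v Sver\'ak. New examples of quasiconvex functions. \emph{Arch. Rational Mech. Anal.} 119, 1992.
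\bibitem{TJKZ} N.~Takayama, L.~Jiu, S.~Kuriki and Y.~Zhang. Computation of the expected Euler characteristic for the largest eigenvalue of a real non-central Wishart matrix. \emph{J. Multivariate Anal.} 179, 2020.
\end{thebibliography}

\end{document}
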